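\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmi}[thm]{Reminder}
\newtheorem{exam}[thm]{Example}
\newtheorem{defi}[thm]{Definition and Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Rc}{\widehat{R}}
\newcommand{\Ht}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hit}{ht}
\DeclareMathOperator{\Gdim}{G-dim}

\title{\textbf{Short Proofs in the Theory of Quasi-Gorenstein Rings}}
\author{Claude}
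\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the Tavanfar--Tousi characterizations of quasi-Gorenstein rings, of their formula for attached primes of local cohomology, and of their results on regular elements. We also show that their $S_2$ criterion for a hyperplane section has to be read on the completion.
\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification. 13H10, 13D45, 13D05.}}
{\let\thefootnote\relax\footnotetext{Key words and phrases. Attached prime, canonical module, $G$-dimension, limit closure, quasi-Gorenstein ring.}}

\section{Introduction}

We fix a commutative Noetherian local ring $(R,\m,k)$ of dimension $d$ and a nonzero finitely generated $R$-module $M$ of dimension $e$. We write $E$ for the injective hull of $k$, and $(-)^\vee=\Hom_R(-,E)$.

The ring $R$ is \emph{quasi-Gorenstein} if $\Ht^d_\m(R)\cong E$. This says that the canonical module of $\Rc$ is free of rank one, and it does not force $R$ to be Cohen--Macaulay. Building on work of Aoyama and Goto \cite{A1,A2,AG}, Tavanfar and Tousi \cite{TT} extended much of the basic theory of Gorenstein rings to this class. Their introduction announces six theorems. The last two are part of their concluding characterization theorem \cite[Theorem 5.7]{TT}, whose proof draws on all the preceding sections.\footnote{Numbered references to \cite{TT} are to the arXiv version.} We give a direct proof of that theorem, and reprove the other four as well. No result of \cite{TT} is assumed. We begin with the three that concern a regular element $x\in\m$.

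\begin{thm}[See Theorem \ref{section}]\label{I1}
Let $R$ be quasi-Gorenstein. Then $R/xR$ is quasi-Gorenstein if and only if $x$ lies in no attached prime of $\Ht^{d-1}_\m(R)$, if and only if $\Rc/x\Rc$ satisfies $S_2$.
\end{thm}

In \cite[Theorem 1.1]{TT} the last condition is placed on $R/xR$ itself. We recover that form when the formal fibers of $R/xR$ satisfy $S_2$. In general it is false (Example \ref{counter}). This is the only place where we add to a hypothesis of \cite{TT}.

\begin{thm}[See Theorem \ref{S2}]
If $R$ is quasi-Gorenstein and $R/xR$ has a canonical module, then the $S_2$-ification of $R/xR$ is quasi-Gorenstein at each maximal ideal.
\end{thm}

The quasi-Gorenstein property does not deform in general \cite{STT}. Tavanfar and Tousi showed by an inverse limit argument that it passes to $R$ from all the rings $R/x^nR$, and infinitely many $n$ suffice (see \cite[Section 2]{STT}). We replace the limit by a calculation with one element, and need only one exponent.

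\begin{thm}[See Theorem \ref{deform}]
There is an integer $c=c(R,x)$ such that $R$ is quasi-Gorenstein as soon as $R/x^nR$ is quasi-Gorenstein for one $n>c$.
\end{thm}

The first two theorems rest on the following formula.

\begin{thm}[See Theorem \ref{att}]\label{I4}
Let $M$ be formally equidimensional and $S_2$, with canonical module $\omega_M$. Let $n\ge1$ be least with $\Ht^{e-n}_\m(M)\ne0$, and let the formal fibers of $R$ satisfy $S_{n+2}$. Then
\[
\Att_R\Ht^{e-n}_\m(M)=\{\p:\ \depth(\omega_M)_\p=n+1,\ \dim(\omega_M)_\p\ge n+2\}.
\]
\end{thm}

The proof in \cite{TT} is a double induction, using hyperplane sections, shifted localization and a depth lemma of \cite{AG}. We read the formula off one dualized free resolution. That vanishing of Ext makes a dual module a high syzygy is a classical observation \cite{AB}. The accompanying criterion for $\omega_M$ to satisfy $S_n$ goes back to Schenzel \cite{Sch}; see \cite{AH} for an extension to complexes.

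Aoyama \cite{A1} proved that a canonical module of finite projective dimension is free. The next result is its Gorenstein analogue.

\begin{thm}[See Theorem \ref{main}]\label{I5}
If $\Ht^d_\m(R)$ has finite Gorenstein injective dimension and $\Ext^i_{\Rc}(\omega_{\Rc},\omega_{\Rc})=0$ for $1\le i\le\depth\omega_{\Rc}$, then $R$ is quasi-Gorenstein.
\end{thm}

In \cite{TT}, the case $\depth\omega_{\Rc}\le2$ is reduced to depth zero. Larger depths are treated by an induction through attached primes and the deformation theorem. The closest later work is by Dey and Ghosh \cite{DG}. They use residually faithful modules to prove a more general freeness theorem for $n$-semidualizing modules, which gives Theorem \ref{I5} when combined with \cite[Proposition 1.2]{AG} and their depth formula for Hom. We need neither route: a single reduction modulo a maximal regular sequence works in every depth. We do not address the question, raised in \cite{TT}, of whether the Ext hypothesis can be dropped.

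The last theorem is modeled on the Gorenstein criterion of Marley, Rogers and Sakurai \cite{MRS}, and uses their invariant $\ell_d(R)$.

\begin{thm}[See Theorem \ref{main}]
The ring $R$ is quasi-Gorenstein if and only if $\Rc$ is unmixed and the limit closure of every system of parameters (equivalently, of one contained in $\m^{\ell_d(R)}$) is irreducible.
\end{thm}

The proof of the characterization theorem occupies Sections 4 and 5. From the earlier sections it uses only the standard facts in Reminder \ref{rem}.

\section{Attached prime ideals and syzygies}

\begin{rmi}\label{rem}
The following facts can be found in \cite{BS,BH}. Let $N$ be a finitely generated module. It satisfies $S_n$ if $\depth N_\p\ge\min\{n,\dim N_\p\}$ on its support. We put
\[
\Delta_n(N)=\{\p\in\Supp N:\ \depth N_\p=n<\dim N_\p\}.
\]
\begin{enumerate}
\item[(i)] If $A$ is Artinian, then $\Att_RA=\{P\cap R: P\in\Ass_{\Rc}A^\vee\}$.

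\item[(ii)] Let $P\in\Spec\Rc$ lie over $\p\in\Supp N$, and put $\Phi=\Rc_P/\p\Rc_P$. Then
\[
\depth\widehat N_P=\depth N_\p+\depth\Phi,\qquad
\dim\widehat N_P=\dim N_\p+\dim\Phi.
\]
So $S_n$ descends from $\widehat N$ to $N$, and it ascends if the formal fibers satisfy $S_n$.

\item[(iii)] A \emph{canonical module} of $M$ is a finitely generated module $\omega_M$ whose completion is $\Ht^e_\m(M)^\vee$. Suppose that $R$ is complete, and write $R/(0:_RM)$ as a quotient of a Gorenstein local ring $S$ of dimension $e$. By local duality,
\[
K^i:=\Ht^{e-i}_\m(M)^\vee\cong\Ext^i_S(M,S),\qquad \omega_M=K^0=\Hom_S(M,S).
\]
For $P\in\Spec S$ of height $h$, the Matlis dual of $K^i_P$ is $\Ht^{h-i}_{PS_P}(M_P)$. Being a second syzygy over $S$, the module $\omega_M$ is unmixed and $S_2$, and $\dim(\omega_M)_P=\hit P$ on its support. For $M=R$ and $\p\in\Supp\omega_R$, it follows that $(\omega_R)_\p$ is a canonical module of $R_\p$, of dimension $\dim R_\p$.

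\item[(iv)] Let $U\subseteq\Spec R$ be open. If $\depth N_\p\ge2$ for all $\p\notin U$, then $N=\Gamma(U,\widetilde N)$. In particular, a local ring of depth at least two has connected punctured spectrum \cite{H}.
\end{enumerate}
\end{rmi}

The next statement is \cite[Theorem 2.9]{TT}. Replacing $n$ by $n+1$ gives Theorem \ref{I4}.

\begin{thm}\label{att}
Let $M$ be formally equidimensional and $S_2$, with canonical module $\omega=\omega_M$. Let $n\ge2$, and let the formal fibers of $R$ satisfy $S_{n+1}$. Then $\omega$ satisfies $S_n$ if and only if $\Ht^i_\m(M)=0$ for $e-n+2\le i\le e-1$. When this holds,
\[
\Att_R\Ht^{e-n+1}_\m(M)=\Delta_n(\omega).
\]
\end{thm}

\begin{proof}
First let $R$ be complete, and work over $S$ as in Reminder \ref{rem}(iii). As $M$ is equidimensional and $S_2$, we have $\depth M_P\ge\min\{2,\hit P\}$ on its support.

Suppose that $K^i=0$ for $1\le i\le n-2$. Dualizing a resolution $F_\bullet$ of $M$ by finite free $S$-modules gives exact sequences
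\[
0\to\omega\to F_0^*\to\cdots\to F_{n-1}^*\to C\to0,
\qquad 0\to K^{n-1}\to C\to F_n^*.
\]
Thus $\omega$ is an $n$-th syzygy, and so satisfies $S_n$. We claim that
\begin{equation}\label{ass}
\Ass K^{n-1}=\Delta_n(\omega).
\end{equation}
Let $P\in\Spec S$ have height $h$. If $h\le n$, then $P\notin\Delta_n(\omega)$. Also $K^{n-1}_P=0$, because its dual is the local cohomology of $M_P$ in degree $h-n+1<\min\{2,h\}$. If $h>n$, then $S_P$ has no local cohomology in degrees $\le n$, and the two sequences give
\[
\Ht^n_{PS_P}(\omega_P)\cong\Ht^0_{PS_P}(C_P)\cong\Ht^0_{PS_P}(K^{n-1}_P).
\]
The left side is nonzero exactly when $P\in\Delta_n(\omega)$, and the right side exactly when $P\in\Ass K^{n-1}$. This proves \eqref{ass}.

Conversely, suppose that the least $j\ge1$ with $K^j\ne0$ is at most $n-2$. Then \eqref{ass}, with $j+1$ in place of $n$, gives $\Delta_{j+1}(\omega)\ne\emptyset$. So $\omega$ fails $S_n$.

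Now let $R$ be arbitrary. By Reminder \ref{rem}(ii), $\widehat M$ is $S_2$, and $\omega$ is $S_n$ if and only if $\widehat\omega$ is. By Reminder \ref{rem}(i), it remains to show that $\Delta_n(\widehat\omega)$ contracts onto $\Delta_n(\omega)$ when $\omega$ is $S_n$. If $\p\in\Delta_n(\omega)$, every minimal prime of $\p\Rc$ lies in $\Delta_n(\widehat\omega)$. Conversely, let $P\in\Delta_n(\widehat\omega)$ lie over $\p$. The fiber $\Phi$ has depth at most $n$ and satisfies $S_{n+1}$, so it is Cohen--Macaulay. Hence $\omega_\p$ is not Cohen--Macaulay, and $n\le\depth\omega_\p\le\depth\widehat\omega_P=n$. Thus $\p\in\Delta_n(\omega)$.
\end{proof}

\section{Passing to and from a hyperplane section}

In this section $x\in\m$ is a regular element, $\omega=\omega_{\Rc}$ and $K=\Ht^{d-1}_\m(R)^\vee$. Dualize the local cohomology sequence of multiplication by $x$ on $R$. This shows that $x$ is regular on $\omega$, and gives the exact sequence
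\begin{equation}\label{seq}
0\to\omega/x\omega\xrightarrow{\ \iota\ }\omega_{\Rc/x\Rc}\to(0:_Kx)\to0.
\end{equation}
If $R$ is quasi-Gorenstein, then $\Rc\cong\omega$ is unmixed and $S_2$. The case $n=2$ of \eqref{ass} then reads
\begin{equation}\label{two}
\Ass K=\{P\in\Spec\Rc:\ \depth\Rc_P=2<\dim\Rc_P\}.
\end{equation}

\begin{thm}\label{section}
For a quasi-Gorenstein ring $R$ the following are equivalent.
\begin{enumerate}
\item[(a)] No attached prime of $\Ht^{d-1}_\m(R)$ contains $x$.
\item[(b)] $R/xR$ is quasi-Gorenstein.
\item[(c)] $\Rc/x\Rc$ satisfies $S_2$.
\end{enumerate}
If the formal fibers of $R/xR$ satisfy $S_2$, these hold exactly when $R/xR$ satisfies $S_2$.
\end{thm}

\begin{proof}
Condition (a) says that $x$ is regular on $K$, and then \eqref{seq} gives (b). Canonical modules satisfy $S_2$, so (b) implies (c). If $x\in P\in\Ass K$, then by \eqref{two} the ring $(\Rc/x\Rc)_P$ has depth one and dimension at least two. So (c) implies (a). The last assertion is Reminder \ref{rem}(ii).
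\end{proof}

The following example shows that the condition on formal fibers cannot be omitted. It is not used later.

\begin{exam}\label{counter}
Let $(T_0,\m_0)$ be the completed section ring of an ample line bundle on a complex abelian surface. It is a quasi-Gorenstein normal isolated singularity of dimension three and depth two. Put $T=T_0[[y]]$ and $P=\m_0T$, and choose $0\ne x\in\m_0$. The domain $T$ is quasi-Gorenstein of depth three. It is Cohen--Macaulay except at $P$ and at its maximal ideal. The ring $(T/xT)_P$ has dimension two and depth one.

We use the following case of \cite[Theorem 2.13]{CSWW}. Let $T\supseteq\mathbb Q$ be a complete local domain, $P$ a nonmaximal prime, and $0\ne x\in P$. Suppose that every associated prime of $T/xT$ lies in $P$, and that no nonzero element of $\mathbb Z[x]$ is the product of an element of $P\setminus xT$ and an element of $\mathbb Z[x]$. Then there is a Noetherian local domain $R\ni x$ with $\Rc=T$ and $P\cap R=xR$.

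Both conditions hold here. The associated primes of $T/xT$ are extended from $T_0$, and each nonzero element of $\mathbb Z[x]$ is a power of $x$ times a unit of $T$. The resulting ring $R$ is quasi-Gorenstein. If $xR\subsetneq\p\subsetneq\m$, then $T$ is Cohen--Macaulay at every prime over $\p$, so $R_\p$ is Cohen--Macaulay. As $R/xR$ is a domain of depth two, it satisfies $S_2$. It is not quasi-Gorenstein, because its completion fails $S_2$.
\end{exam}

\begin{thm}\label{S2}
Let $R$ be quasi-Gorenstein, and let $A=R/xR$ have a canonical module $W$. Then the $S_2$-ification $B=\End_A(W)$ is quasi-Gorenstein at each maximal ideal.
\end{thm}

\begin{proof}
Recall that $B$ is a commutative module-finite $A$-algebra \cite{A2}. Its completion is the product of the completions of its localizations at maximal ideals, so we may assume that $R$ is complete. Then \eqref{seq} reads $0\to A\to W\to C\to0$ with $C\subseteq K$. By \eqref{two}, the primes in $\Supp C$ have height at least two in $A$. Since $W\supseteq A$ is $S_2$, we get $\Hom_A(C,W)=\Ext^1_A(C,W)=0$. So restriction
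\[
B=\Hom_A(W,W)\longrightarrow\Hom_A(A,W)=W
\]
is an isomorphism of $B$-modules. Therefore $\Hom_A(B,W)\cong\Hom_A(W,W)=B$ as $B$-modules. Each local factor $B'$ of $B\cong W$ has dimension $\dim A$, since $W$ is unmixed. Its canonical module is thus $\Hom_A(B',W)\cong B'$.
\end{proof}

\begin{thm}\label{deform}
Choose $c\ge0$ such that $x^c$ kills $\bigcup_j(0:_Kx^j)$. If $R/x^nR$ is quasi-Gorenstein for some $n>c$, then so is $R$.
\end{thm}

\begin{proof}
We may assume that $R$ is complete. Sequence \eqref{seq} for $x^n$ gives an injection $\iota:\omega/x^n\omega\to R/x^nR$ whose cokernel is killed by $x^{n-1}$. So $x^{n-1}=\iota(\bar w)$ for some $w\in\omega$. Injectivity gives $xw\in x^n\omega$, and hence $w=x^{n-1}v$ with $v\in\omega$. Now $x^{n-1}(1-\iota(\bar v))=0$ in $R/x^nR$, so $\iota(\bar v)$ is a unit and $\iota$ is bijective.

By Nakayama's lemma $\omega\cong R/J$ for some ideal $J$, and $J\subseteq x^nR$. As $x$ is regular on $R/J$, we have $J=x^nJ$. Hence $J=0$.
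\end{proof}

\section{Canonical modules of finite $G$-dimension}

\begin{rmi}\label{G}
A finitely generated module $N$ has $\Gdim N<\infty$ if it has a finite resolution by totally reflexive modules. This holds if its projective dimension is finite. We use three basic properties \cite[Chapter 1]{C}. Finiteness of $G$-dimension is preserved by localization, and by reduction modulo an element regular on both $R$ and $N$. If $N\ne0$ and $\Gdim N<\infty$, then $\Gdim N+\depth N=\depth R$. If $\Gdim N=0$, then $N$ is reflexive and so embeds in a finite free module.
\end{rmi}

For the rest of this section $R$ is complete and $\omega=\omega_R$. The first lemma can also be deduced from \cite[Proposition 1.2]{AG}; we prove it directly.

\begin{lem}\label{hom}
If $\Gdim\omega<\infty$, then the homothety $h:R\to\End_R(\omega)$ is bijective.
\end{lem}

\begin{proof}
Let $X=\Supp\omega$, and let $Z$ be the closed set where $h$ is not bijective. Then $X\cup Z=\Spec R$. Suppose $Z\ne\emptyset$. Then $\m\in X\cap Z$, and we choose $\p$ minimal in $X\cap Z$. By Reminders \ref{G} and \ref{rem}(iii),
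\[
\depth R_\p\ge\depth\omega_\p\ge\min\{2,\dim R_\p\}.
\]
If $\dim R_\p\le1$, then $R_\p$ is Cohen--Macaulay with canonical module $\omega_\p$, so $h_\p$ is bijective. Hence $\dim R_\p\ge2$, and both $R_\p$ and $\End(\omega_\p)$ have depth at least two.

The punctured spectrum of $R_\p$ is connected. It is covered by $X$ and $Z$, which are disjoint on it, and it meets $X$. So it misses $Z$. By Reminder \ref{rem}(iv), $h_\p$ is bijective, a contradiction.
\end{proof}

Part (a) below is Aoyama's theorem \cite[Theorem 3]{A1}, proved here by the familiar determinant argument (cf.\ \cite{Mac}). In part (b), the reduction of Hom is standard (cf.\ \cite[Lemma 3.1]{DG}), and the closing socle argument is the idea of \cite[Lemma 4.3]{TT}.

\begin{thm}\label{free}
Each of the following conditions implies that $\omega\cong R$.
\begin{enumerate}
\item[(a)] $\omega$ has finite projective dimension.
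\item[(b)] $\Gdim\omega<\infty$, and $\Ext^i_R(\omega,\omega)=0$ for $1\le i\le s$, where $s=\depth\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $R=\End_R(\omega)$ by Lemma \ref{hom}. In particular $\omega$ is faithful.

(a) Let $U$ be the open set where $\omega$ is free. There it has rank one, and taking determinants in a finite free resolution gives $\widetilde\omega|_U\cong\mathcal O_U$. If $\p\notin U$, the Auslander--Buchsbaum formula gives $\depth\omega_\p<\depth R_\p\le\dim\omega_\p$. Since $\omega$ is $S_2$, both depths are at least two. Taking sections over $U$ gives $\omega\cong R$.

(b) Let $x_1,\dots,x_s$ be a maximal $\omega$-regular sequence. Put $R_j=R/(x_1,\dots,x_j)$ and $N_j=\omega\otimes_RR_j$. Apply $\Hom_R(\omega,-)$ to the sequences
\[
0\to N_{j-1}\xrightarrow{x_j}N_{j-1}\to N_j\to0.
\]
Inductively, $x_j$ is regular on $R_{j-1}$, homothety gives $R_j=\Hom_R(\omega,N_j)$, and $\Ext^i_R(\omega,N_j)=0$ for $1\le i\le s-j$. So $N=N_s$ has depth zero and finite $G$-dimension over $\bar R=R_s$, and $\End(N)=\bar R$.

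A nonzero composite $N\to k\to N$ is multiplication by some $a\in\bar R$ with $\m a=0$ and $aN\ne0$. Thus $\depth\bar R=0$, so $\Gdim N=0$ and $N\subseteq\bar R^r$ for some $r$. Since $aN\ne0$, we have $N\not\subseteq\m\bar R^r$. Hence some coordinate maps $N$ onto $\bar R$. As $\End(N)$ is local, $N$ is indecomposable, and so $N\cong\bar R$. By Nakayama's lemma the faithful module $\omega$ is cyclic.
\end{proof}

\section{The characterization theorem}

In this section $R$ need not be complete, and $H=\Ht^d_\m(R)$.

\begin{defi}\label{lim}
The \emph{limit closure} of a system of parameters $\bx=x_1,\dots,x_d$ is
\[
\{\bx\}^{\lim}=\bigcup_{t\ge0}\big((x_1^{t+1},\dots,x_d^{t+1}):(x_1\cdots x_d)^t\big).
\]
It is the annihilator of the \v Cech class $\eta_\bx=[1/(x_1\cdots x_d)]\in H$. So $R/\{\bx\}^{\lim}\cong R\eta_\bx$, and $\{\bx\}^{\lim}$ is irreducible if and only if $\dim_k\Soc(R\eta_\bx)\le1$. As in \cite{TT}, the unit ideal counts as irreducible.

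The socle of $H=\varinjlim\Ext^d_R(R/\m^t,R)$ has finite length. Fix any $\ell\ge1$ such that the image of $\Ext^d_R(R/\m^\ell,R)\to H$ contains $\Soc H$. The integer $\ell_d(R)$ of \cite[Definition 2.4]{MRS} has this property by definition.
\end{defi}

The next lemma is the part we need of a result of Goto and Sakurai \cite[Lemma 3.12]{GS}. We shorten their comparison of Ext with Koszul cohomology, which is written out in \cite[Section 3]{MRS}.

\begin{lem}\label{soc}
If a system of parameters $\bx$ lies in $\m^\ell$, then $\Soc H\subseteq R\eta_\bx$.
\end{lem}

\begin{proof}
Let $L$ be the Koszul complex of $\bx$, let $\check C$ be its \v Cech complex, and let $F$ be a minimal free resolution of $R/\m^\ell$. Since $\bx$ lies in $\m^\ell$, the identity of $R$ extends to a chain map $L\to F$. So the projection $F^*\to R$ onto degree zero factors as
\[
F^*\to L^*\to\check C\to R.
\]
The complex $F^*$ has $\m$-torsion cohomology. In the derived category, a map $F^*\to R$ therefore factors uniquely through $\check C=\mathbf R\Gamma_\m(R)$. Hence the canonical map $\Ext^d_R(R/\m^\ell,R)\to H$ factors through $\Ht^d(L^*)=R/(\bx)\to H$, whose image is $R\eta_\bx$.
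\end{proof}

We also use the standard translation from Gorenstein injective dimension to $G$-dimension. An Artinian module of finite Gorenstein injective dimension over $R$ has finite Gorenstein injective dimension over $\Rc$ \cite[Lemma 3.5]{Saz}, and its Matlis dual then has finite $G$-dimension over $\Rc$ \cite[Theorem 4.16 and Proposition 4.24]{CFH}.

\begin{thm}\label{main}
Put $\omega=\omega_{\Rc}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $H$ has finite injective dimension.
\item[(ii)] $H$ has finite Gorenstein injective dimension, and $\Ext^i_{\Rc}(\omega,\omega)=0$ for $1\le i\le\depth\omega$.
\item[(iii)] $R$ is quasi-Gorenstein.
\item[(iv)] $\Rc$ is unmixed and $\dim_k\Soc H=1$.
\item[(v)] $\Rc$ is unmixed and $\{\bx\}^{\lim}$ is irreducible for every system of parameters $\bx$.
\item[(vi)] $\Rc$ is unmixed and, for some system of parameters $\bx$, the ideal $\{x_1^n,\dots,x_d^n\}^{\lim}$ is irreducible for all $n\ge1$.
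\item[(vii)] $\Rc$ is unmixed and $\{\bx\}^{\lim}$ is irreducible for some system of parameters $\bx$ in $\m^\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (i) and (ii). Under (i), the minimal injective resolution of $H$ is a bounded complex of finite sums of copies of $E$. Its Matlis dual is a finite free resolution of $\omega$, so Theorem \ref{free}(a) gives (iii). Under (ii) we have $\Gdim_{\Rc}\omega<\infty$, so Theorem \ref{free}(b) gives (iii).

(iii)$\Leftrightarrow$(iv). By Matlis duality, $\dim_k\Soc H=1$ if and only if $\omega\cong\Rc/J$ for some ideal $J$. If $J=0$, then $\Rc$ is unmixed because $\omega$ is. Conversely, let $\Rc$ be unmixed. For each $P\in\Ass\Rc$, the module $\omega_P$ is the canonical module of the Artinian ring $\Rc_P$, and hence is faithful. So $J_P=0$ for all such $P$, which gives $J=0$.

The implication (iv)$\Rightarrow$(v) holds because $R\eta_\bx\subseteq H$. The implication (v)$\Rightarrow$(vi) is trivial, and (vi)$\Rightarrow$(vii) follows by taking $n=\ell$. Finally, under (vii), Lemma \ref{soc} gives $0\ne\Soc H=\Soc(R\eta_\bx)$. This space has dimension at most one, which proves (iv).
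\end{proof}

\end{document}
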